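\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Rcf}{\Rr_{\mathrm{CF}}}
\newcommand{\Rmac}{\Rr_{\mathrm{MAC}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Qb}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\supp}{supp}
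\DeclareMathOperator{\piv}{piv}

\begin{document}

\title{Optimal Achievable Rates of Random Homologous Codes for Any Number of Senders and\\ Any Linear Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computation of linear combinations of codewords over a multiple access channel is considered when the codebook is drawn from a random ensemble of homologous codes and the decoder is optimal for the drawn codebook. Sen, Lim, and Kim found the resulting rate region for two senders and one combination that is matched to the channel. Here the region is determined for any number of senders, any set of combinations, and any output alphabet. It consists of the rates at which the desired coefficient vectors lie in the largest minimizer of an explicit submodular function on subspaces. In particular, the simultaneous decoding inner bound of Lim, Feng, Pastore, Nazer, and Gastpar is tight for the ensemble. The converse is exponentially strong. The result extends to larger shaping rates and to nonlinear symbolwise functions, with an exact formula for the equivocation. As an application, the ensemble is shown to fall short of the computation capacity region, even with time sharing and any fixed number of channel uses per code symbol.
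\end{abstract}

\section{Introduction}

Suppose that $K$ senders share a multiple access channel (MAC) whose receiver wants only some linear combinations of their codewords. The receiver could decode all the messages and then form the combinations. If the senders use a common linear code, however, the combinations are themselves codewords and can often be recovered at higher rates. K\"orner and Marton~\cite{KM} discovered this effect in source coding. Nazer and Gastpar~\cite{NG07,NG11} carried it over to channels and built the \emph{compute--forward} strategy on it.

For a general channel the codewords must also have a suitable empirical distribution. Nested coset codes~\cite{Miyake,PP} achieve this by giving each message many coset codewords and selecting a typical one, a step known as \emph{shaping}. Such codes with a common generator matrix are called \emph{homologous}~\cite{SK}. Lim, Feng, Pastore, Nazer, and Gastpar analyzed them under joint typicality decoding~\cite{L18} and obtained an inner bound for any number of senders and combinations~\cite{L20}, which was later extended to continuous alphabets~\cite{P21}.

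Can a better decoder do more with the same ensemble? For i.i.d.\ ensembles, Bandemer, El Gamal, and Kim~\cite{BEK} showed that it cannot. For homologous ensembles, Sen, Lim, and Kim~\cite{SLK} proved a two-sender outer bound. It meets the inner bound when the desired combination is \emph{natural}, that is, when it has the least conditional entropy given the output among all nonzero combinations. They asked which of the two bounds is loose for other combinations, and what happens with more senders. To our knowledge, both questions have remained open.

This paper answers both. Theorem~\ref{thm:linear} gives the optimal rate region for every $K$ and every set of combinations, with no matching condition. The region is that of~\cite{L20} with its inequalities made nonstrict (Proposition~\ref{prop:joint}), so the new content of this theorem is the converse. Theorem~\ref{thm:general} covers larger shaping rates and arbitrary symbolwise functions, and adds a strong converse and the equivocation rate. A decoder that uses the shaping functions can then reach rates outside the region of~\cite{L20}. For two senders, the inner bound in~\cite{SLK} is exact for the ensemble studied there, while the outer bound in~\cite{SLK} is exactly the union of the optimal regions over all shaping rates (Corollary~\ref{cor:two}).

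The converse rests on the following observation. The argument in~\cite{SLK} bounds the information that the output carries about the messages by its value for i.i.d.\ inputs. With a common generator matrix this can be far from tight, because some combinations of the codewords take few values and confine the output to an exponentially small set. We bound the size of this set and combine it with a bound on the list of messages that are consistent with the output and the desired function. Lists of this kind were used in~\cite{BEK,SLK}. We sort the members of a list by the linear relations they share with the transmitted codewords, as is done in~\cite{L20}. Related optimizations over subspaces appear in the work of Lalitha et al.~\cite{Lalitha} on source coding with a common matrix.

Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:inner} and~\ref{sec:outer} prove the inner and outer bounds. Section~\ref{sec:capacity} compares the optimal rate region with the computation capacity region. The appendices contain the supporting proofs.

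Our notation follows~\cite{EK,SLK}. Logarithms are in base $q$, $[K]=\{1,\dots,K\}$, and $\Tc_\e^{(n)}(X)$ is the set of sequences whose type $\pi$ satisfies $|\pi(x)-p(x)|\le\e p(x)$ for all $x$. Let $\V=\Fq^K$ be the space of coefficient row vectors, with unit vectors $e_j$. The letters $A,B,C,U$ denote subspaces of $\V$. We write $\supp(U)$ for the set of coordinates on which $U$ is not identically zero, and $J(U)=\{j: e_j\in U\}$. A set $T\subseteq[K]$ is an \emph{information set} of $U$ if projection on $T$ maps $U$ bijectively onto $\Fq^T$. The family of these sets is $\Ic(U)$. Each has size $\dim U$ and contains $J(U)$. For a matrix $s$ with $K$ rows, $s[U]$ is the linear map $u\mapsto us$ on $U$. Knowing $s[U]$ amounts to knowing $\mathsf{U}s$ for a basis matrix $\mathsf{U}$ of $U$. The same brackets denote the restriction of such a map to a smaller subspace.

\section{Formal Statement of the Problem}
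\label{sec:problem}

The channel is memoryless. Its input is the column vector $X=(X_1,\dots,X_K)$ over $\Fq$, and its output $Y$ lies in an arbitrary measurable space. Other input alphabets can be handled through a virtual channel, as in~\cite[Remark~1]{SLK}. The messages $M_j$ are independent and uniform on $\Fq^{\lceil nR_j\rceil}$, where $R=(R_1,\dots,R_K)\ge0$. Sender $j$ transmits $X_j^n=x_j^n(M_j)$, and $X^n$ is the $K\times n$ matrix with these rows.

The receiver wants the sequence $Z^n$ obtained by applying a fixed function $Z=z(X)$ to each column of $X^n$. Let $\Kc$ be the set of senders on which $z$ depends. Write $W_U=X[U]$ and $W_U^n=X^n[U]$. \emph{Linear computation} is the case $Z=W_A$, where $A$ is the span of the desired coefficient vectors; then $\Kc=\supp(A)$.

A rate tuple is \emph{achievable} if there is a sequence of codes whose probability of error $P_e^{(n)}=\Pb(\hat Z^n\ne Z^n)$ tends to zero and for which
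\begin{equation}
\label{eq:inj}
\lim_{n\to\infty}H(M_j|X_j^n)=0,\qquad j\in\Kc .
\end{equation}
The \emph{computation capacity region} is the closure of the set of achievable tuples.

To define the ensemble, fix a pmf $p=\prod_j p(x_j)$, a parameter $\e\in(0,1)$, and \emph{excess shaping rates} $\tau=(\tau_1,\dots,\tau_K)\ge0$. Write $\Tc_j=\Tc_\e^{(n)}(X_j)$ and $\tau(J)=\sum_{j\in J}\tau_j$.
\begin{enumerate}
\item Set $\hat R_j=1-H(X_j)+\tau_j+\e$, $k_j=\lceil nR_j\rceil+\lceil n\hat R_j\rceil$, and $\kappa=\max_j k_j$.
\item Draw a $\kappa\times n$ matrix $G$ and a $K\times n$ dither matrix $D$, with rows $D_j$. All entries are independent and uniform on $\Fq$.
\item For each sender $j$ and message $m$, let $u_j^n(m,l)=[m\ l\ \mathbf{0}]G+D_j$ for $l\in\Fq^{\lceil n\hat R_j\rceil}$. Draw $L_j(m)$ uniformly among the $l$ with $u_j^n(m,l)\in\Tc_j$, or among all $l$ if there is none. These draws are independent given $(G,D)$. The codeword is $x_j^n(m)=u_j^n(m,L_j(m))$.
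\end{enumerate}
The codebook $\Cc_n$ consists of $G$, $D$, and all the $L_j(m)$, and is known to the decoder. Since $1-H(X_j)$ is the divergence of $p(x_j)$ from the uniform pmf, $\tau=0$ gives the ensemble of~\cite{SLK}.

Let $\Rr^*(p,\tau,\e)$ be the set of $R$ for which $\E[P_e^{(n)}(\Cc_n)]\to0$ under optimal decoding and
\begin{equation}
\label{eq:injavg}
\lim_{n\to\infty}H(M_j|X_j^n,\Cc_n)=0,\qquad j\in\Kc .
\end{equation}
We will show that the lower and upper set limits of $\Rr^*(p,\tau,\e)$ as $\e\to0$ have the same closure. This closure is the \emph{optimal rate region} $\Rr^*(p,\tau)$. We write $\Rr^*(p)=\Rr^*(p,0)$, which agrees with the definition in~\cite{SLK} whenever the limit used there exists.

\section{Main Result}
\label{sec:main}

All our results are expressed through one function on subspaces.

\begin{definition}
Given $(p,\tau,R)$, let
\begin{align}
\omega(U)&=\max_{T\in\Ic(U)}\sum_{j\in T}\bigl(R_j+\tau_j-H(X_j)\bigr),\notag\\
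\psi(U)&=H(W_U|Y)+\omega(U)-\tau(J(U)),\label{eq:psi}
\end{align}
and $\psi^*=\min_U\psi(U)$. A subspace $B$ is \emph{stable} if $\psi(B)\le\psi(C)$ for every $C\subseteq B$.
\end{definition}

In particular, $\psi(\{0\})=0$ and $\psi(\V)=\sum_jR_j-I(X;Y)$. The next lemma is proved in Appendix~\ref{app:sub}.

\begin{lemma}
\label{lem:sub}
The functions $\omega$ and $\psi$ are submodular; for instance, $\psi(B+C)+\psi(B\cap C)\le\psi(B)+\psi(C)$. The function $\psi$ has a largest minimizer $B^*$, and $B^*$ contains every stable subspace.
\end{lemma}

We can now state the optimal rate region for linear computation.

\begin{theorem}
\label{thm:linear}
Let $\tau=0$. For every $K$, every channel, every input pmf $p$, and every subspace $A$, the optimal rate region for computing $W_A$ is
\[
\Rr^*(p)=\{R: A\subseteq B^*\}.
\]
Equivalently, $R\in\Rr^*(p)$ if and only if there is a $B\supseteq A$ such that, for every $C\subseteq B$,
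\begin{equation}
\label{eq:explicit}
H(W_B|Y,W_C)\le\min_{T\in\Ic(B)}\sum_{j\in T}\bigl(H(X_j)-R_j\bigr)-\min_{T\in\Ic(C)}\sum_{j\in T}\bigl(H(X_j)-R_j\bigr).
\end{equation}
\end{theorem}

Appendix~\ref{app:linear} derives Theorem~\ref{thm:linear} from a more general statement. Define
\begin{equation}
\label{eq:Gamma}
\Gamma=\min_U\bigl[\psi(U)+H(Z|Y,W_U)\bigr]-\psi^* .
\end{equation}
Then $\Gamma\ge0$, with equality if and only if $H(Z|Y,W_{B^*})=0$.

\begin{theorem}
\label{thm:general}
For every $p$, every $\tau$, and every function $z$, the optimal rate region $\Rr^*(p,\tau)$ is the set of $R$ such that
\begin{equation}
\label{eq:region}
H(Z|Y,W_{B^*})=0\qquad\text{and}\qquad R_j\le H(X_j),\quad j\in\Kc .
\end{equation}
If $\Gamma>0$, then for every sufficiently small $\e$, $\E[P_e^{(n)}(\Cc_n)]$ tends to one exponentially fast. Moreover, for every $R$,
\begin{equation}
\label{eq:equiv}
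\lim_{\e\to0}\limsup_{n\to\infty}\Bigl|\frac1nH(Z^n|Y^n,\Cc_n)-\Gamma\Bigr|=0 .
\end{equation}
\end{theorem}

In words, the receiver learns the combinations in $B^*$, and it can recover a symbolwise function only if these combinations and the output determine it. We denote the region in~\eqref{eq:region} by $\Rr^{**}(p,\tau)$. It is closed because $\Gamma$ is continuous in $R$.

To compare with~\cite{SLK}, let $K=2$, write $j^c$ for the sender other than $j$, and let $W_a=a_1X_1+a_2X_2$. Define
\begin{align*}
\Rcf(p)&=\{R: R_j\le H(X_j)-H(W_a|Y)\text{ whenever }a_j\ne0\},\\
\Rmac(p)&=\{R: R_j\le I(X_j;Y|X_{j^c}),\ j=1,2,\ \ R_1+R_2\le I(X;Y)\},\\
\Rr_j(p)&=\{R\in\Rmac(p): R_j\le I(X;Y)-H(X_{j^c})+h\},
\end{align*}
where $h=\min_{b_1,b_2\ne0}H(W_b|Y)$. The following is proved in Appendix~\ref{app:two}.

\begin{corollary}
\label{cor:two}
For $K=2$ and $Z=W_a$ with any $a\ne0$,
\[
\Rr^*(p)=\Rcf(p)\cup\Rr_1(p)\cup\Rr_2(p),\qquad
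\bigcup_{\tau\ge0}\Rr^*(p,\tau)=\Rcf(p)\cup\Rmac(p).
\]
\end{corollary}

The two right-hand sides are the inner and outer bounds of~\cite{SLK}, and they can be far apart. Take $q=3$, $Y=X_1+X_2$, uniform inputs, and $a=(1,2)$. The outer bound is the triangle $R_1+R_2\le1$, whereas $\Rr^*(p)$ consists only of its two sides on the axes.

For general $K$, the inner bound of~\cite[Theorem~1]{L20} reads as follows in our notation. A tuple $R$ lies in $\Rr_{\mathrm{joint}}(p)$ if there is a basis of some $B\supseteq A$ with this property: for every $C\subsetneq B$, some subset of the basis spans a complement $U$ of $C$ in $B$ such that
\begin{equation}
\label{eq:joint}
\sum_{j\in T}R_j<\sum_{j\in T}H(X_j)-H(W_B|Y,W_C)\qquad\text{for all }T\in\Ic(U).
\end{equation}

\begin{proposition}
\label{prop:joint}
A tuple $R$ lies in $\Rr_{\mathrm{joint}}(p)$ if and only if, for some $B\supseteq A$, inequality~\eqref{eq:explicit} is strict for every $C\subsetneq B$.
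\end{proposition}

The proof is in Appendix~\ref{app:linear}.

\begin{remark}
If every $\tau_j>1$, then $\psi$ strictly decreases when a non-coordinate subspace $U$ is replaced by the span of $\{e_j:j\in J(U)\}$. Hence $B^*$ is spanned by unit vectors, and the receiver decodes a subset of the messages, as it does with i.i.d.\ codes~\cite{BEK}. Thus $\tau$ interpolates between structured and unstructured coding.
\end{remark}

\section{An Inner Bound}
\label{sec:inner}

We first introduce the lists on which both bounds are based. Fix $\eta>0$. A statement holds \emph{eventually} if, for each sufficiently small $\e$, it holds for all large $n$. An event is \emph{negligible} if, for each sufficiently small $\e$, its probability decays exponentially in $n$. The threshold on $\e$ may depend on $\eta$, and we always assume $2K\e\le\eta$.

Let $\Sc$ be the space of $K\times\kappa$ matrices $s$ whose $j$th row $s_j$ vanishes beyond position $k_j$. Let $S\in\Sc$ have rows $S_j=[M_j\ L_j(M_j)\ \mathbf{0}]$, so that $X^n=SG+D$. Put $\Sc[U]=\{s[U]:s\in\Sc\}$. Appendix~\ref{app:sub} shows that eventually
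\begin{equation}
\label{eq:size}
0\le\frac1n\log|\Sc[U]|-\omega(U)-\dim U\le\eta .
\end{equation}

Let $N_j(m)$ be the number of $l$ with $u_j^n(m,l)\in\Tc_j$. Its mean is $\mu_j=q^{\lceil n\hat R_j\rceil-n}|\Tc_j|$. Call a row $[m\ l\ \mathbf{0}]$ of sender $j$ \emph{active} if $L_j(m)=l$ and $N_j(m)\ge\mu_j/2$. The codeword of an active row lies in $\Tc_j$. Let $\Gc$ be the event that all rows of $S$ are active.

We compare the true law $\Pb$ with a reference law $\Qb$. Under $\Qb$, the matrix $S$ is uniform on $\Sc$, the matrix $G$ is uniform, and $(X^n,Y^n)$ is i.i.d.\ according to $p$ and the channel. These three are independent, and $D=X^n-SG$.

\begin{lemma}
\label{lem:shape}
The event $\Gc^c$ is negligible. For every $\eta>0$, the following hold eventually, for all $J\subseteq[K]$.
\begin{enumerate}
\item[(a)] For every $s\in\Sc$, $\Pb(s_j\text{ is active for all }j\in J\mid G,D)\le q^{-n\tau(J)}$.
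\item[(b)] For every event $\Ec$ determined by $(S,G,D,Y^n)$ and all nonzero rows $\delta_j$ of the senders $j\in J$,
\[
\Pb\bigl(\Ec\cap\Gc\cap\{S_j+\delta_j\text{ is active for all }j\in J\}\bigr)\le q^{n(\eta-\tau(J))}\,\Qb(\Ec).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:shape}. For a linear map $w:U\to\Fq^n$ with coordinates $w_i$, write $p_U(w|y^n)=\prod_ip_{W_U|Y}(w_i|y_i)$. For a linear map $w:B\to\Fq^n$, call $(w,y^n)$ \emph{typical} if
\[
\Bigl|-\frac1n\log p_U(w[U]\,|\,y^n)-H(W_U|Y)\Bigr|\le\eta\qquad\text{for every }U\subseteq B .
\]
The \emph{list} for $B$ is
\[
\Lc_B(y^n)=\bigl\{\sigma\in\Sc[B]:(\sigma G+D[B],y^n)\text{ is typical and }\sigma(e_j)\text{ is active for all }j\in J(B)\bigr\}.
\]
It is determined by the codebook and $y^n$. For $C\subseteq B$, let $N_{B,C}$ be the number of $\sigma\in\Lc_B(Y^n)$ for which the linear map $\sigma-S[B]$ has kernel exactly $C$.

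\begin{lemma}
\label{lem:list}
For every subspace $B$:
\begin{enumerate}
\item[(a)] the event $\{S[B]\notin\Lc_B(Y^n)\}$ is negligible;
\item[(b)] eventually, $\E[N_{B,C}\one_\Gc]\le q^{n(\psi(B)-\psi(C)+4\eta)}$ for all $C\subseteq B$;
\item[(c)] the event $\{|\Lc_B(Y^n)|>q^{n(\psi(B)-\psi^*+5\eta)}\}$ is negligible.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:list}. We can now establish the inner bound.

\begin{theorem}
\label{thm:inner}
\begin{enumerate}
\item[(a)] Let $R\in\Rr^{**}(p,\tau)$, and let $\gamma>0$ be smaller than every positive $R_j$. Then the tuple $R^\gamma$ with entries $\max\{R_j-\gamma,0\}$ lies in $\Rr^*(p,\tau,\e)$ for all sufficiently small $\e$.
\item[(b)] For every $R$ and $\eta>0$, there is a decoder that outputs at most $q^{n(\Gamma+6\eta)}$ sequences and misses $Z^n$ only on a negligible event.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
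(a) Let $\psi$ and $B=B^*$ be computed at $R$, and let $\psi^\gamma$ be the function~\eqref{eq:psi} at $R^\gamma$. Let $O=\{j:R_j=0\}$. For $j\in O$ we have $\psi(\langle e_j\rangle)=-I(X_j;Y)\le0$, so the line $\langle e_j\rangle$ is stable. Lemma~\ref{lem:sub} then gives $O\subseteq J(B)$.

If $O\subseteq J(U)$, every information set of $U$ contains $O$, so $\psi^\gamma(U)=\psi(U)-\gamma(\dim U-|O|)$. Since $B$ minimizes $\psi$,
\begin{equation}
\label{eq:gap}
\psi^\gamma(B)-\psi^\gamma(C)\le-\gamma\qquad\text{whenever }C\subsetneq B\text{ and }O\subseteq J(C).
\end{equation}

Use the ensemble at rates $R^\gamma$, with $\eta=\gamma/5$. A sender in $O$ has one message and hence at most one active row. On $\Gc$, therefore, $N_{B,C}=0$ unless $O\subseteq J(C)$. By~\eqref{eq:gap}, Lemma~\ref{lem:list}(a),(b), and Markov's inequality, $\Lc_B(Y^n)=\{S[B]\}$ outside a negligible event. The receiver thus recovers $W_B^n=S[B]G+D[B]$.

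By~\eqref{eq:region}, $Z=\zeta(Y,W_B)$ almost surely for some function $\zeta$. Applying $\zeta$ symbol by symbol gives $Z^n$ almost surely under $\Qb$, and hence almost surely on $\Gc$ by Lemma~\ref{lem:shape}(b).

It remains to check~\eqref{eq:injavg}, which is trivial for $j\in O$. For $j\in\Kc\setminus O$, estimate $M_j$ by looking for a unique active row with codeword $X_j^n$. On $\Gc$, this fails only if some nonzero row $\delta$ has $\delta G=0$ and $S_j+\delta$ active. By Lemma~\ref{lem:shape}(b) and $R_j\le H(X_j)$, this has probability at most
\[
q^{k_j}\,q^{n(\eta-\tau_j)}\,q^{-n}\le q^{n(\eta+\e-\gamma)+2}.
\]
The estimation error is therefore exponentially small, and Fano's inequality gives~\eqref{eq:injavg}.

(b) Let $B$ attain the minimum in~\eqref{eq:Gamma}. For each $\sigma\in\Lc_B(Y^n)$, put $w=\sigma G+D[B]$ and output every $z^n$ with
\[
\prod_ip_{Z|Y,W_B}(z_i|Y_i,w_i)\ge q^{-n(H(Z|Y,W_B)+\eta)} .
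\]
By Lemma~\ref{lem:list}(c), this gives at most $q^{n(\Gamma+6\eta)}$ sequences outside a negligible event; on that event output nothing. The true pair $(Z^n,W_B^n)$ violates the displayed inequality only on a negligible event, by the Chernoff argument that proves Lemma~\ref{lem:list}(a). Together with Lemma~\ref{lem:list}(a) itself, this proves the claim.
\end{IEEEproof}

\section{An Outer Bound}
\label{sec:outer}

The list for the actual output is almost always nonempty. The next lemma shows that the list for a \emph{fixed} output sequence is almost always empty when $\psi(B)<-2\eta$. This is the sense in which the output is confined to a small set.

\begin{lemma}
\label{lem:empty}
Eventually, $\E|\Lc_B(y^n)|\le q^{n(\psi(B)+2\eta)}$ for all $B$ and all $y^n$.
\end{lemma}

\begin{IEEEproof}
Fix $\sigma\in\Sc[B]$. Because of the dither, $\sigma G+D[B]$ is uniform on a set of size $q^{n\dim B}$. At most $q^{n(H(W_B|Y)+\eta)}$ of its values are typical with $y^n$. Given $(G,D)$, the activity condition has probability at most $q^{-n\tau(J(B))}$ by Lemma~\ref{lem:shape}(a). Summing over $\sigma$ and using~\eqref{eq:size} gives the bound.
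\end{IEEEproof}

We state the outer bound for list decoders, so that it also yields the equivocation.

\begin{theorem}
\label{thm:outer}
Let $R\ge0$ and $\eta>0$. Suppose that a decoder, given $\Cc_n$ and $Y^n$, outputs a set $\mathcal{Z}(Y^n)$ of at most $q^{n(\Gamma-10\eta)}$ sequences. Then the event $\{Z^n\in\mathcal{Z}(Y^n)\}$ is negligible, uniformly over such decoders.
\end{theorem}

\begin{IEEEproof}
Consider also the channel with output $(Y,Z)$, and let $\tilde\psi$, $\tilde\psi^*$, and $\tilde\Lc$ be the corresponding objects. By the chain rule,
\[
\tilde\psi(U)=\psi(U)+H(Z|Y,W_U)-H(Z|Y).
\]
Hence $\tilde\psi(\V)=\psi(\V)-H(Z|Y)$ and $\tilde\psi^*=\psi^*+\Gamma-H(Z|Y)$. Set
\begin{equation}
\label{eq:lambda}
\lambda=\tilde\psi(\V)-\tilde\psi^*+5\eta=\psi(\V)-\psi^*-\Gamma+5\eta .
\end{equation}
Let $\Ec$ be the event that
\[
S\in\Lc_\V(Y^n),\qquad S\in\tilde\Lc_\V(Y^n,Z^n),\qquad|\tilde\Lc_\V(Y^n,Z^n)|\le q^{n\lambda}.
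\]
This event does not depend on the decoder. By Lemma~\ref{lem:list}, applied to both channels, its complement is negligible.

Fix the codebook and $y^n$. Let $\Mc(y^n)$ be the set of message tuples for which, when $y^n$ is received, both $\Ec$ and $Z^n\in\mathcal{Z}(y^n)$ hold. The index matrix $s$ of such a tuple lies in a list $\tilde\Lc_\V(y^n,z^n)$ of size at most $q^{n\lambda}$, for some $z^n\in\mathcal{Z}(y^n)$. Thus $|\Mc(y^n)|\le q^{n(\Gamma-10\eta+\lambda)}$. Moreover, $s\in\Lc_\V(y^n)$ implies $s[B^*]\in\Lc_{B^*}(y^n)$, so $\Mc(y^n)$ is empty whenever $\Lc_{B^*}(y^n)$ is. Therefore
\begin{equation}
\label{eq:M}
\E|\Mc(y^n)|\le q^{n(\Gamma-10\eta+\lambda)}\,\E|\Lc_{B^*}(y^n)|\overset{(a)}{\le}q^{n(\psi(\V)-3\eta)},
\end{equation}
where $(a)$ follows by Lemma~\ref{lem:empty} and~\eqref{eq:lambda}.

Let $P_Y$ be the output law under $p$, and let $x^n$ be the codeword matrix of a tuple in $\Mc(y^n)$. Its rows lie in the sets $\Tc_j$, and $(x^n,y^n)$ is typical. By Bayes' rule, the channel law given $x^n$ has density
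\[
\prod_{i=1}^n\frac{p_{X|Y}(x_i|y_i)}{p(x_i)}\le q^{-n(H(X|Y)-\eta)}\,q^{n(1+\e)H(X)}\le q^{n(I(X;Y)+2\eta)}
\]
at $y^n$ with respect to $P_Y^n$, where $x_i$ is the $i$th column of $x^n$. Each message tuple has probability at most $q^{-n\sum_jR_j}$. Hence
\begin{align*}
\Pb\bigl(\Ec\cap\{Z^n\in\mathcal{Z}(Y^n)\}\bigr)
&\le q^{n(I(X;Y)-\sum_jR_j+2\eta)}\int\E|\Mc(y^n)|\,P_Y^n(dy^n)\\
&\overset{(b)}{\le}q^{-n\eta},
\end{align*}
where $(b)$ follows by~\eqref{eq:M} and $\psi(\V)=\sum_jR_j-I(X;Y)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}]
If $\Gamma>0$, Theorem~\ref{thm:outer} with $\eta=\Gamma/10$ gives the strong converse. If $R_j>H(X_j)$ for some $j\in\Kc$, then~\eqref{eq:injavg} fails for small $\e$, because
\[
H(M_j|X_j^n,\Cc_n)\ge nR_j-H(X_j^n)\ge nR_j-n(1+\e)H(X_j)-1-n\Pb(\Gc^c).
\]
So the upper limit of $\Rr^*(p,\tau,\e)$ is contained in the closed set $\Rr^{**}(p,\tau)$. By Theorem~\ref{thm:inner}(a), the closure of the lower limit contains this set.

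For~\eqref{eq:equiv}, Theorem~\ref{thm:inner}(b) and Fano's inequality for lists give $H(Z^n|Y^n,\Cc_n)\le n(\Gamma+6\eta)+o(n)$ for small $\e$. The lower bound is trivial if $\Gamma=0$. Otherwise let $10\eta<\Gamma$, and apply Theorem~\ref{thm:outer} to the set of $z^n$ whose posterior probability given $(Y^n,\Cc_n)$ is at least $q^{-n(\Gamma-10\eta)}$. With probability tending to one, $Z^n$ is outside this set. Thus $H(Z^n|Y^n,\Cc_n)\ge(1-o(1))\,n(\Gamma-10\eta)$. Since $\eta$ is arbitrary, \eqref{eq:equiv} follows.
\end{IEEEproof}

\begin{remark}
The point $R^\gamma$ in Theorem~\ref{thm:inner} does not depend on the channel or on $z$. For a network in which several receivers want different functions, the optimal rate region is therefore the intersection of their individual regions.
\end{remark}

\section{Optimal Achievable Rates and the Computation Capacity Region}
\label{sec:capacity}

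With the ensemble region known exactly, we can ask whether optimizing the ensemble gives the capacity region. Let $K=2$ and $Z=W=X_1+X_2$. Grouping $i$ channel uses, and identifying $\Fq^i$ with the additive group of $\mathbb{F}_{q^i}$, gives a channel to which our results apply. Let $\bar\Rr_m$ be the convex hull of the regions $\Rr^*(p,\tau)$ of these channels, over all $i\le m$, $p$, and $\tau$. Rates are measured per original channel use, and the ensembles act directly on the channel inputs.

By Corollary~\ref{cor:two}, $\bar\Rr_m$ is the convex hull of a compact set of pairs. Each of these pairs satisfies, for some $i\le m$ and some independent $X_1^i,X_2^i$, either
\begin{equation}
\label{eq:cfi}
iR_j\le H(X_j^i)-H(W^i|Y^i),\qquad j=1,2,
\end{equation}
or
\begin{equation}
\label{eq:maci}
i(R_1+R_2)\le I(X_1^i,X_2^i;Y^i).
\end{equation}

\begin{theorem}
\label{thm:capacity}
\begin{enumerate}
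\item[(a)] For every $q$ and $m$, there is a channel whose computation sum capacity exceeds $1$, while every pair in $\bar\Rr_m$ has $R_1+R_2\le1$. For $m=1$, the sum capacity can be at least $17/16$.
\item[(b)] There is a single channel, with $q=4$ and $(X_1,X_2)\to W\to Y$ a Markov chain, whose capacity region contains a point that lies in no $\bar\Rr_m$.
\end{enumerate}
\end{theorem}

The code for part (a) combines an unstructured and a linear layer, following Ahlswede and Han~\cite{AH}. Its two-letter case uses the polar transform for MACs~\cite{STY}. In source coding, Tsujino and Watanabe~\cite{TW} proved an analogous multiletter gain. They build on numerical work of Kakishima and Watanabe, in which sums of adjacent symbols form the unstructured layer.

\begin{IEEEproof}
(a) Let $0<\theta<1$ and $\alpha=(1-\theta)/2$. At each use, an independent state selects one of $X_1+X_2$, $X_1$, and $X_2$, with probabilities $\theta$, $\alpha$, and $\alpha$. The receiver sees the state and the selected symbol. Then $I(X_1^i,X_2^i;Y^i)\le i$, so~\eqref{eq:maci} gives sum rate at most $1$. The sum rate in~\eqref{eq:cfi} is at most $F_i/i$, where
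\[
F_i=H(X_1^i)+H(X_2^i)-2H(W^i|Y^i).
\]
Direct calculation gives $F_1=\theta(H(X_1)+H(X_2))\le2\theta$.

We claim that $F_i<i$ when $\theta=1/3$. The pair $(W^i,Y^i)$ reveals $X_1^i$ on a random set that contains each position independently with probability $2/3$. About $X_1^i$, the pair $(X_2^i,Y^i)$ reveals exactly its entries on a random set with the same law. Hence
\[
H(X_1^i|W^i,Y^i)\le H(X_1^i|X_2^i,Y^i)=H(W^i|X_2^i,Y^i)\le H(W^i|Y^i).
\]
It follows that $H(X_1^i,X_2^i|Y^i)\le2H(W^i|Y^i)$, so $F_i\le I(X_1^i,X_2^i;Y^i)\le i$. Equality in the last step forces both inputs to be uniform, since with positive probability the receiver sees all of $X_j^i$. In that case $F_i=2i/3$, which proves the claim. By continuity and compactness, there is a $\theta>1/3$ for which $F_i<i$ for all $i\le m$ and all input pmfs.

We now construct a code. In each group of $r\ge2$ channel uses, sender $j$ transmits
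\[
(V_j+E_{j,1},\dots,V_j+E_{j,r-1},V_j).
\]
Given the states, the $r$ received symbols are linearly independent linear forms in $(V_1,V_2,E_1,E_2)$. Their $r\times2$ coefficient matrix on $(V_1,V_2)$ has rank $1$ if all the states agree, and rank $2$ otherwise. Applying a basis of its left null space eliminates $(V_1,V_2)$. This leaves a memoryless MAC for $(E_1,E_2)$ whose mutual information under uniform inputs is $r-2+\theta^r+2\alpha^r$.

By the MAC coding theorem~\cite{EK}, a first pair of messages can be sent through $(E_1,E_2)$ at any smaller sum rate. The error probability can be made exponentially small, so these messages satisfy~\eqref{eq:inj}. After removing $(E_1,E_2)$, the receiver learns $V_1+V_2$ unless all $r$ states select the same single input. For uniform $V_1,V_2$, the conditional entropy of the sum is therefore $2\alpha^r$. By Corollary~\ref{cor:two}, a second pair of messages can be sent through $(V_1,V_2)$ at rates approaching $1-2\alpha^r$ each.

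The sequences of $E_1$, $E_2$, and $V_1+V_2$ determine the sum of the codewords. Each codeword determines its two layers, so~\eqref{eq:inj} holds. The sum capacity is thus at least
\[
1+\frac{\theta^r-2\alpha^r}{r}.
\]
For $\theta>1/3$ we have $\theta>\alpha$, so this exceeds $1$ for large $r$. For $\theta=1/2$ and $r=2$ it equals $17/16$, while $F_1\le1$.

(b) In this part information is measured in bits. Write the elements of $\mathbb{F}_4$ as pairs of bits, which add componentwise. The receiver sees the first bit of $W$ without noise. It sees the second bit through a Z-channel that turns a $1$ into a $0$ with probability $1/2$. The channel from $W$ to $Y$ has capacity $\chi=1+\log_2(5/4)$. This is attained by the law $p^\circ$ of two independent bits with means $1/2$ and $2/5$, under which $\beta=H(W|Y)>0$. The transition matrix is invertible, so the product of copies of $p^\circ$ is the only law of $W^i$ with $I(W^i;Y^i)=i\chi$.

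The pair $(\chi,1)$ is in the capacity region. Indeed, both senders can send uncoded first bits, while on the second bit sender~1 uses a good code for the Z-channel and sender~2 sends zeros.

A pair satisfying~\eqref{eq:maci} has $R_1+R_2\le\chi$. A pair satisfying~\eqref{eq:cfi} has
\[
iR_1\le H(W^i|X_2^i)-H(W^i|Y^i)=I(W^i;Y^i)-I(W^i;X_2^i)\le i\chi .
\]
If $R_1=\chi$ here, then $W^i$ is i.i.d.\ $p^\circ$ and independent of $X_2^i$. The law of $W^i$ is then invariant under translation by the difference of any two possible values of $X_2^i$. Since $2/5\ne1/2$, the second bits of $X_2^i$ are constant. Hence $H(X_2^i)\le i$ and $R_2\le1-\beta$.

Thus all the pairs generating $\bar\Rr_m$ have $R_1\le\chi$, and those with equality have $R_2\le1-\beta$. No convex combination of them equals $(\chi,1)$.
\end{IEEEproof}

\section{Discussion}

Theorem~\ref{thm:linear} settles the two questions about the ensemble raised in~\cite[Sec.~VII]{SLK}. That section also states an outer bound on the capacity region of channels with $(X_1,X_2)\to W\to Y$. It asks whether and when this bound agrees with the ensemble outer bound after time sharing and optimization over $p$. Theorem~\ref{thm:capacity}(b) shows that they do not always agree. The optimized ensemble bound is $\bar\Rr_1$, which misses $(\chi,1)$. The capacity bound contains this point: take $X_1\sim p^\circ$, let $X_2$ have a uniform first bit and a zero second bit, and let the auxiliary variable there be the second bit of $X_1$.

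We have not determined the computation capacity region. Theorem~\ref{thm:capacity} suggests studying ensembles that superimpose homologous codes on unstructured ones. It would be interesting to know whether their optimal rate regions are also governed by a single submodular function.

\appendices

\section{Proof of Lemma~\ref{lem:sub} and of~\eqref{eq:size}}
\label{app:sub}

For real weights $c_1,\dots,c_K$, let $\omega_c(U)=\max_{T\in\Ic(U)}\sum_{j\in T}c_j$. Relabel the senders so that $c_1\ge\dots\ge c_K$, and put $c_{K+1}=0$. Let $d_j(U)$ be the dimension of the projection of $U$ on $[j]$. Let $\piv(U)$ be the set of leading positions of the nonzero vectors of $U$, which is the pivot set of any echelon basis.

Every $T\in\Ic(U)$ satisfies $|T\cap[j]|\le d_j(U)$, with equality for $j=K$. The information set $\piv(U)$ gives equality for all $j$. Summation by parts now gives
\begin{equation}
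\label{eq:greedy}
\omega_c(U)=\sum_{j\in\piv(U)}c_j=\sum_{j=1}^K(c_j-c_{j+1})\,d_j(U).
\end{equation}
Each $d_j$ is submodular, the coefficients with $j<K$ are nonnegative, and $d_K=\dim$ is modular. Hence $\omega_c$ is submodular, and so is $\omega$.

The function $H(W_U|Y)$ is submodular because $W_{B+C}$ is equivalent to $(W_B,W_C)$ and $W_{B\cap C}$ is a function of each of $W_B$ and $W_C$. The function $-\one\{e_j\in U\}$ is submodular by inspection. Therefore $\psi$ is submodular.

Let $B^*$ be a minimizer of $\psi$ of maximal dimension. If $B$ is stable, then
\[
\psi(B+B^*)\le\psi(B^*)+\psi(B)-\psi(B\cap B^*)\le\psi(B^*),
\]
so $B\subseteq B^*$. Every minimizer is stable, so $B^*$ is the largest one.

To prove~\eqref{eq:size}, order the senders so that $k_1\ge\dots\ge k_K$, and put $k_{K+1}=0$. For $k_{j+1}<t\le k_j$, column $t$ of a matrix in $\Sc$ is an arbitrary vector supported on $[j]$. It contributes $d_j(U)$ to the dimension of $\Sc[U]$. By~\eqref{eq:greedy}, $\log|\Sc[U]|=\max_{T\in\Ic(U)}\sum_{j\in T}k_j$. Since
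\[
0\le k_j/n-\bigl(R_j+\tau_j-H(X_j)+1\bigr)\le\e+2/n,
\]
the bound~\eqref{eq:size} follows.

\section{Proofs of Theorem~\ref{thm:linear} and Proposition~\ref{prop:joint}}
\label{app:linear}

Throughout, $\tau=0$ and $c_j=R_j-H(X_j)$, so that $\omega=\omega_c$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
Inequality~\eqref{eq:explicit} says that $\psi(B)\le\psi(C)$. The two descriptions of the region therefore agree by Lemma~\ref{lem:sub}. By Theorem~\ref{thm:general}, it remains to show that $A\subseteq B^*$ is equivalent to~\eqref{eq:region} for $Z=W_A$.

Suppose that $A\subseteq B^*$. Clearly $H(W_A|Y,W_{B^*})=0$. For $j\in\supp(A)$, let $C=\{b\in B^*:b_j=0\}$. Adding $j$ to an information set of $C$ gives an information set of $B^*$. Hence $0\ge\psi(B^*)-\psi(C)\ge\omega(B^*)-\omega(C)\ge c_j$, and~\eqref{eq:region} holds.

Conversely, suppose that~\eqref{eq:region} holds. Each information set of $A$ lies in $\supp(A)$, where $c_j\le0$, and contains an information set of $A\cap B^*$. Thus $\omega(A)\le\omega(A\cap B^*)$, and submodularity gives $\omega(A+B^*)\le\omega(B^*)$. Also $H(W_{A+B^*}|Y)=H(W_{B^*}|Y)$. So $A+B^*$ minimizes $\psi$, and $A\subseteq B^*$.
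\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:joint}]
Condition~\eqref{eq:joint} says that $\omega(U)+H(W_B|Y,W_C)<0$. By submodularity, every complement $U$ of $C$ in $B$ has $\omega(U)\ge\omega(B)-\omega(C)$. So~\eqref{eq:joint} implies $\psi(B)<\psi(C)$.

For the other direction, order the senders as in~\eqref{eq:greedy} and take an echelon basis of $B$. For $C\subsetneq B$ we have $\piv(C)\subseteq\piv(B)$. Let $U$ be spanned by the basis vectors whose pivots are not in $\piv(C)$. Then $\piv(U)=\piv(B)\setminus\piv(C)$, so $U$ is a complement of $C$. By~\eqref{eq:greedy}, $\omega(U)=\omega(B)-\omega(C)$. Hence $\psi(B)<\psi(C)$ implies~\eqref{eq:joint}.
\end{IEEEproof}

\section{Proof of Corollary~\ref{cor:two}}
\label{app:two}

For $K=2$ we have $\psi(\langle e_j\rangle)=R_j-I(X_j;Y)$ and, when $b_1b_2\ne0$,
\[
\psi(\langle b\rangle)=H(W_b|Y)+\max_j\bigl(R_j+\tau_j-H(X_j)\bigr).
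\]
So $\V$ is stable if and only if $R\in\Rmac(p)$ and
\begin{equation}
\label{eq:twotau}
R_j\le I(X;Y)-H(X_{j^c})+h+\tau_{j^c}\qquad\text{for some }j.
\end{equation}
For $\tau=0$, the line $\langle a\rangle$ is stable if and only if $R\in\Rcf(p)$. The only subspaces containing $a$ are $\langle a\rangle$ and $\V$, so Theorem~\ref{thm:linear} gives the first identity.

For $\tau=(1,1)$, condition~\eqref{eq:twotau} holds throughout $\Rmac(p)$. Hence the union over $\tau$ contains $\Rcf(p)\cup\Rmac(p)$.

Conversely, let $R$ satisfy~\eqref{eq:region} for some $\tau$. If $B^*=\V$, then $R\in\Rmac(p)$. If $B^*=\{0\}$, then $H(W_a|Y)=0$ and $R\in\Rcf(p)$. If $B^*$ is a line $\langle b\rangle$, then
\begin{equation}
\label{eq:line}
0\ge\psi(B^*)\ge H(W_b|Y)+R_j-H(X_j)\qquad\text{whenever }b_j\ne0 .
\end{equation}
For $\langle b\rangle=\langle a\rangle$, this gives $R\in\Rcf(p)$. Otherwise $a$ and $b$ span $\V$. Then~\eqref{eq:region} and~\eqref{eq:line} give $H(X|Y)=H(W_b|Y)$ and $R_j\le H(X_j)$ for both $j$. Thus
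\[
\psi(\V)=H(W_b|Y)+\sum_j\bigl(R_j-H(X_j)\bigr)\le\psi(B^*),
\]
which contradicts the maximality of $B^*$.

\section{Proof of Lemma~\ref{lem:shape}}
\label{app:shape}

Since $\Tc_j\supseteq\Tc_{\e/4}^{(n)}(X_j)$ and $H(X_j)\le1$, we have $|\Tc_j|\ge q^{n(H(X_j)-\e/2)}$ for large $n$. Each $x\in\Tc_j$ has i.i.d.\ probability $p_j^n(x)\ge q^{-n(H(X_j)+\e)}$. Hence, for large $n$,
\begin{equation}
\label{eq:mu}
\mu_j\ge q^{n(\tau_j+\e/2)}\ge2q^{n\tau_j},\qquad
\frac{2\cdot\one\{x\in\Tc_j\}}{|\Tc_j|}\le q^{2n\e}p_j^n(x).
\end{equation}
For fixed $m$, the sequences $u_j^n(m,l)$ are uniform and pairwise independent. Chebyshev's inequality gives $\Pb(N_j(m)<\mu_j/2)\le4/\mu_j$, as in the covering arguments of~\cite{PP,L18}. So $\Gc^c$ is negligible.

Given $(G,D)$, a row $s_j$ of sender $j$ is active with probability at most $(2/\mu_j)\one\{s_jG+D_j\in\Tc_j\}$. These events are conditionally independent for different pairs of sender and message. They are disjoint for distinct rows with the same sender and message. The probability that several distinct rows are all active is therefore at most the product of their bounds. With~\eqref{eq:mu}, this proves (a).

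For (b), fix $s\in\Sc$ and put $x=sG+D$, with rows $x_j$. The event $\{S=s\}\cap\Gc$ occurs exactly when the messages are those of $s$ and all rows of $s$ are active. The messages are independent of the codebook, so
\begin{align*}
&\Pb\bigl(S=s,\ \Gc,\ s_j+\delta_j\text{ is active for all }j\in J\bigm|G,D\bigr)\\
&\qquad\le q^{-n\tau(J)}\prod_{j=1}^Kq^{n-k_j}\,\frac{2\cdot\one\{x_j\in\Tc_j\}}{|\Tc_j|}
\le q^{n(2K\e-\tau(J))}\,\frac{q^{nK}}{|\Sc|}\prod_{j=1}^Kp_j^n(x_j).
\end{align*}
Multiply by the probability of the value of $(G,D)$, in which $D$ contributes $q^{-nK}$. The right side becomes $q^{n(2K\e-\tau(J))}$ times the $\Qb$-probability of the value of $(S,G,D)$. The conditional law of $Y^n$ is the same under both measures and depends only on $x$. Integrating over $\Ec$ and using $2K\e\le\eta$ proves (b).

\section{Proof of Lemma~\ref{lem:list}}
\label{app:list}

(a) The variable $\xi=-\log p_{W_U|Y}(W_U|Y)$ is nonnegative, has mean $H(W_U|Y)$, and satisfies $\E[q^\xi]\le q^K$. By the Chernoff bound, there is a $c>0$, independent of $\e$, such that $(X^n,Y^n)$ is atypical with $\Qb$-probability at most $q^{-nc}$ for large $n$. Apply Lemma~\ref{lem:shape}(b) with $J=\emptyset$ and with $c/2$ in place of $\eta$. Outside a negligible event, $\Gc$ holds and $(X^n,Y^n)$ is typical. Then $S[B]\in\Lc_B(Y^n)$.

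(b) Put $d=\dim B-\dim C$, and write a list member as $S[B]+\delta$, where $\delta\in\Sc[B]$ has kernel $C$. Such a $\delta$ is mapped to zero by the surjective restriction map $\Sc[B]\to\Sc[C]$. By~\eqref{eq:size}, the number of choices of $\delta$ is at most
\begin{equation}
\label{eq:count}
|\Sc[B]|/|\Sc[C]|\le q^{n(\omega(B)-\omega(C)+d+\eta)} .
\end{equation}

Fix $\delta$. It maps a basis of a complement of $C$ in $B$ to $d$ linearly independent vectors. Under $\Qb$, therefore, $\delta G$ is uniform on the $q^{nd}$ linear maps $B\to\Fq^n$ that vanish on $C$, and it is independent of $(X^n,Y^n)$. Thus, given $(X^n,Y^n)$, the map $W_B^n+\delta G$ is uniform on the extensions of $W_C^n$ to $B$.

Each extension $w$ that is typical with $Y^n$ has $p_B(w|Y^n)\ge q^{-n(H(W_B|Y)+\eta)}$. The probabilities of all the extensions sum to $p_C(W_C^n|Y^n)$, which is at most $q^{-n(H(W_C|Y)-\eta)}$ if any typical extension exists. Hence
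\begin{equation}
\label{eq:typ}
\Qb\bigl((W_B^n+\delta G,Y^n)\text{ is typical}\bigr)\le q^{n(H(W_B|Y)-H(W_C|Y)-d+2\eta)} .
\end{equation}

For $j\in J=J(B)\setminus J(C)$, the row $\delta(e_j)$ is nonzero, and membership in the list requires $S_j+\delta(e_j)$ to be active. By Lemma~\ref{lem:shape}(b), the probability that $\Gc$ holds and $S[B]+\delta\in\Lc_B(Y^n)$ is at most $q^{n(\eta-\tau(J(B))+\tau(J(C)))}$ times the bound~\eqref{eq:typ}. Multiplying by~\eqref{eq:count} gives $q^{n(\psi(B)-\psi(C)+4\eta)}$.

(c) We have $|\Lc_B(Y^n)|=\sum_{C\subseteq B}N_{B,C}$, and the number of terms does not depend on $n$. The claim follows from (b), Markov's inequality, and the negligibility of $\Gc^c$.

\end{document}
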